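\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ML}{\textsc{ML}}
\newcommand{\GF}{\textsc{GF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{On the Complexity of Partitioned-Items\\ Bilevel and Multilevel Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a partitioned-items bilevel problem, a leader and a follower each decide on
their own share of the items, and their decisions must combine to a solution of
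some base problem. The complexity of such problems has been determined for one
base problem at a time. We classify whole families at once, for every number
$\ell\ge 2$ of players. If the base problem is a valued constraint satisfaction
problem over any finite domain with arbitrary item costs, then the $\ell$-level
problem is solvable in polynomial time, $\Sigma^p_{\ell-1}$-complete, or
$\Sigma^p_\ell$-complete. Two local conditions on the constraints determine the
case. The hard cases admit no approximation, and they lie exactly $\ell-1$ levels
of the polynomial hierarchy above the follower's problem. On the Boolean domain,
we classify all languages, with no assumption on the available costs. We also
prove a trichotomy for all degree-constrained subgraph problems. Finally, we
answer a question of Henke and Wulf: their bilevel shortest path problem with weak
path completion is inapproximable, and we determine its exact approximation
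threshold when the two cost functions differ by a bounded factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Bilevel optimization} models decisions that are taken in the knowledge that
somebody else will optimize afterwards. A \emph{leader} commits to a part of the
solution, and a \emph{follower} chooses the rest according to a different
objective. With $\ell$ players moving in turn, one speaks of a \emph{multilevel}
problem. Jeroslow~\cite{Jer} showed that $\ell$-level linear programs are
$\Sigma^p_{\ell-1}$-hard and that $\ell$-level binary programs are
$\Sigma^p_\ell$-hard. These theorems concern unrestricted constraints, so they do
not determine the complexity of any particular combinatorial problem. The answer
matters in practice: a $\Sigma^p_2$-hard problem has no efficiently computable
integer programming formulation unless the polynomial hierarchy
collapses~\cite{Woe}.

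Henke and Wulf~\cite{HW} named a natural class of combinatorial bilevel problems,
the \emph{partitioned-items} problems. The items of a base problem are divided
between the players. The selected items must form a feasible solution, and each
player has their own costs on all items. Henke and Wulf classified six variants of
the problem whose solutions are $s$-$t$-paths. In five of them, the leader's
problem lies exactly one level of the polynomial hierarchy above the follower's
problem. In the sixth, both are easy.

This raises three general questions. Does an NP-hard follower's problem always
make the leader's problem $\Sigma^p_2$-complete? For which base problems does the
leader's problem stay in P? Can anything occur in between? We answer them for
large families of base problems that are defined by local constraints.

\textbf{Our results.}
Table~\ref{tab:results} gives an overview. The main result,
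Theorem~\ref{thm:main}, covers every \emph{conservative} valued constraint
language on every finite domain. Conservative means that arbitrary costs may be
put on the individual items, as is usual for partitioned-items problems. Only
three cases occur. If no two variables can be \emph{coupled}, the $\ell$-level
problem is solvable in polynomial time. As soon as one coupling is possible, it is
at least $\Sigma^p_{\ell-1}$-hard. It is $\Sigma^p_\ell$-complete if the language
expresses a 1-in-3 choice, and $\Sigma^p_{\ell-1}$-complete otherwise. Thus the
two levels in Jeroslow's theorems are the only hard cases for these languages.

Theorem~\ref{thm:boolean} removes the assumption of conservativity on the Boolean
domain. For example, the $\ell$-level vertex cover and maximum cut problems are
$\Sigma^p_\ell$-complete, while the $\ell$-level minimum $s$-$t$-cut problem is
$\Sigma^p_{\ell-1}$-complete.

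In many graph problems the items are edges, and an edge lies in only two
constraints. This changes the boundaries between the cases.
Theorem~\ref{thm:factor} classifies all problems defined by degree constraints,
such as matchings, edge covers, and $T$-joins.

Finally, Henke and Wulf asked whether their \emph{weak path completion} variant
can be approximated in any way. Theorem~\ref{thm:weak} shows that it cannot. If the
two cost functions differ by a factor of at most $\rho$, then the best possible
ratio is exactly $\rho$.

The classifications do not cover global constraints such as connectivity, so they
do not imply the results of~\cite{HW}. They also leave open the non-conservative
languages on three or more values.

\begin{table}
\centering\small
\begin{tabular}{ll|lll}
conservative language & degree constraints & follower & bilevel & $\ell$ levels\\
(Theorem~\ref{thm:main}) & (Theorem~\ref{thm:factor}) & & &\\ \hline
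not coupling & path-like or rigid & P & P & P\\
coupling, no 1-in-3 & otherwise, no long gap & P & NP & $\Sigma^p_{\ell-1}$\\
1-in-3 & otherwise & NP & $\Sigma^p_2$ & $\Sigma^p_\ell$
\end{tabular}
\caption{The two trichotomies. Entries other than P denote completeness.}
\label{tab:results}
\end{table}

\subsection{Related literature}

Partitioned-items versions have been studied for the knapsack problem~\cite{CCLW},
the spanning tree problem~\cite{BHH}, the assignment problem~\cite{GK,FMW}, and the
shortest path problem~\cite{HW}. Gr\"une and Wulf~\cite{GW} give a general method
for lifting NP-completeness proofs to $\Sigma^p_2$-completeness proofs of
interdiction and robust problems. It is a sufficient condition for hardness, and
it does not address tractable base problems.

With a single player, our framework is the valued constraint satisfaction problem.
Its Boolean case was classified by Cohen, Cooper, Jeavons, and
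Krokhin~\cite{CCJK}, extending Schaefer's theorem~\cite{Sch}. Its conservative case
was classified by Takhanov~\cite{Tak} for relations and by Kolmogorov and
\v{Z}ivn\'y~\cite{KZ} in general. We use the algorithmic half of the latter result.
Our notion of coupling corresponds to the soft edges of~\cite{KZ}. Turning a set of
minimizers into a hard constraint is also a standard device for one
player~\cite{FZ}, and we extend it to several players.

The closest classification with several players that we know of is due to Madelaine
and Secouard~\cite{MS}. They obtain a dichotomy between P and PSPACE for Boolean
quantified valued constraints, where one objective is alternately minimized and
maximized. In our setting, each player minimizes their own objective, and all
players must respect the constraints.

For degree constraints and one player, the boundary of tractability goes back to
Lov\'asz~\cite{Lov} and Cornu\'ejols~\cite{Cor}. The weighted problem was solved by
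Dudycz and Paluch~\cite{DP}; see also~\cite{Kob}.

Henke and Wulf also ask for a polynomial-time algorithm for a shortest cycle
through a constant number $k$ of given vertices. Such an algorithm follows from
the recent disjoint paths algorithm of Zhao and Xiao~\cite{ZX}. We do not settle
whether this problem is fixed-parameter tractable for arbitrary weights.

\medskip
Section~\ref{sec:def} defines the problems and collects three general lemmas.
Sections~\ref{sec:conservative}, \ref{sec:boolean}, and~\ref{sec:factor} contain
the three classifications. Section~\ref{sec:weak} treats weak path completion, and
Section~\ref{sec:conclusion} lists open questions.

\section{Problem formulation}\label{sec:def}

Fix a finite domain $D$. A \emph{cost function} is a map
$f\colon D^r\to\Q\cup\{\infty\}$, and $\dom f$ is the set of tuples on which it is
finite. We identify a relation with the cost function that is $0$ on its tuples
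and $\infty$ elsewhere. A \emph{language} $\Gamma$ is a finite set of cost
functions.

An instance $I$ of $\ML_\ell(\Gamma)$ has a set $V$ of variables, partitioned into
possibly empty sets $V_1,\dots,V_\ell$, and a list of \emph{terms}. A term applies
some $f\in\Gamma$ to a tuple of variables and carries weights
$w_1,\dots,w_\ell\in\Q_{\ge0}$, encoded in binary. An assignment $z\colon V\to D$
is \emph{feasible} if all terms are finite, whatever their weights. Its cost
$c_i(z)$ for player $i$ is the sum of the terms, each multiplied by its weight
$w_i$. Player $i$ owns $V_i$. We call player $1$ the leader and player $\ell$ the
follower.

We use the usual optimistic semantics. Let $R_{\ell+1}$ be the set of feasible
assignments, and for $i=\ell,\dots,1$ let
\[
R_i:=\{z\in R_{i+1} : c_i(z)\le c_i(z')\text{ for all }z'\in R_{i+1}
\text{ that agree with $z$ on }V_1\cup\dots\cup V_{i-1}\}.
\]
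The members of $R_1$ are the \emph{optimal} solutions, and $\OPT(I)$ is their cost
for the leader. The decision problem asks whether $I$ is feasible with
$\OPT(I)\le T$. The \emph{follower's problem} is to minimize $c_\ell$ when the
values on $V_1\cup\dots\cup V_{\ell-1}$ are given. By backward induction, every
assignment of $V_1\cup\dots\cup V_{i-1}$ that has a feasible extension has an
extension in $R_i$.

For $\ell=2$, $D=\{0,1\}$, and unary costs, this is a partitioned-items problem in
the sense of~\cite{HW}, with strong completion.

The language $\Gamma$ is \emph{conservative} if it contains all unary functions
with values in $\{0,1\}$ and all unary relations. We call the unary relations
\emph{lists}. In a conservative language, every player can put arbitrary rational
costs on the values of every variable, up to an additive constant.

Let $\cl\Gamma$ be the set of functions $g(x)=\gamma+\min_y c(x,y)$, where
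$\gamma\in\Q$ and $c$ is the objective of a one-player instance over $\Gamma$, set
to $\infty$ on infeasible assignments. We call that instance a \emph{gadget} for
$g$, with auxiliary variables $y$. A relation is \emph{definable} if it is the
domain of a function in $\cl\Gamma$. As weights may be zero, definable relations
themselves belong to $\cl\Gamma$. They are closed under conjunction and projection.

\begin{definition}
Below, $\{a_0,a_1\}$, $\{b_0,b_1\}$, and $\{e_0,e_1\}$ are two-element subsets of
$D$, not necessarily distinct.
\begin{itemize}
\item $\Gamma$ is \emph{coupling} if some binary $g\in\cl\Gamma$ is finite at
$(a_0,b_0)$, $(a_0,b_1)$, and $(a_1,b_1)$ and satisfies
\begin{equation}\label{eq:coupling}
g(a_1,b_0)+g(a_0,b_1)>g(a_0,b_0)+g(a_1,b_1).
\end{equation}
\item $\Gamma$ \emph{expresses 1-in-3} if the set of minimizers of some ternary
$g\in\cl\Gamma$ is
\[\{(a_1,b_0,e_0),\ (a_0,b_1,e_0),\ (a_0,b_0,e_1)\}.\]
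\end{itemize}
\end{definition}

Since the labels can be exchanged, $\Gamma$ is not coupling if and only if the
following holds for every binary $g\in\cl\Gamma$ and every $2\times2$ box: if three
of the four values are finite, then so is the fourth, and the two diagonals have
equal sums. A language that expresses 1-in-3 is coupling, as one sees by minimizing
over the third variable.

\subsection{General insights}

\begin{lemma}\label{lem:upper}
The problem $\ML_\ell(\Gamma)$ lies in $\Sigma^p_\ell$. For $\ell\ge2$, it lies in
$\Sigma^p_{\ell-1}$ if the follower's problem is solvable in polynomial time. If
$\ell$ is part of the input, it lies in PSPACE.
\end{lemma}
\begin{proof}
If membership in $R_{i+1}$ is a $\Pi^p_j$ predicate, then membership in $R_i$ is a
$\Pi^p_{j+1}$ predicate. Membership in $R_{\ell+1}$ is decidable in polynomial
time. With a tractable follower's problem, so is membership in $R_\ell$. Now
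$\OPT(I)\le T$ if and only if some $z\in R_2$ has $c_1(z)\le T$. The recursive
definition can also be evaluated directly in polynomial space.
\end{proof}

Our algorithms use two ways of decomposing an instance. They apply to any set of
feasible assignments and any objectives.

\begin{lemma}\label{lem:decompose}
\begin{enumerate}[(a)]
\item Let $V$ be partitioned into $U$ and $U'$. Suppose that the feasible set is the
product of its projections to $U$ and $U'$, and that every $c_i$ is the sum of a
function on $U$ and a function on $U'$. Then optimal solutions of the two factors
combine to an optimal solution.
\item Suppose that all variables of the players $1,\dots,p-1$ are constant on the
feasible set. Let the feasible set be partitioned so that the values on $V_p$
determine the part. Choose an optimal solution of each nonempty part. One of them
that lexicographically minimizes $(c_p,c_{p-1},\dots,c_1)$ is optimal.
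\end{enumerate}
\end{lemma}
\begin{proof}
In (a), backward induction shows that every $R_i$ is the product of the
corresponding sets of the factors. In (b), the definition of $R_i$ for $i>p$ only
compares assignments from the same part. Hence $R_{p+1}$ is the union of the
corresponding sets of the parts. The set $R_1$ consists of the lexicographic
minimizers of $(c_p,\dots,c_1)$ in $R_{p+1}$, and the same holds within each part.
\end{proof}

Our hardness proofs use sets of minimizers as if they were hard constraints.

\begin{lemma}[Penalty lemma]\label{lem:penalty}
Fix finitely many relations of the form $\argmin g$, where $g\in\cl\Gamma$ and
$\dom g\ne\emptyset$. Let $I$ be a feasible instance that uses these relations in
addition to $\Gamma$. In polynomial time, one can compute an instance $I'$ over
$\Gamma$ and a number $C$ with $\OPT(I')=\OPT(I)+C$.

Suppose also that every assignment of $V_1\cup\dots\cup V_{\ell-1}$ that respects
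the lists of $I$ has a feasible extension. Then, for $\ell\ge2$, we can take $C=0$
and leave $c_1,\dots,c_{\ell-1}$ unchanged.
\end{lemma}
\begin{proof}
Replace each additional constraint by a gadget for its function $g$, and give the
fresh auxiliary variables to the follower. Let $p(z)\ge0$ be the sum over all
gadgets of the amount by which the gadget's objective exceeds its minimum. If
$p(z)=0$, then $z$ restricts to a feasible assignment of $I$. Every feasible
assignment of $I$ has an extension with $p=0$. There is a constant $\delta>0$ such
that $p(z)>0$ implies $p(z)\ge\delta$. Choose $M$ so that $M\delta$ exceeds the
difference of any two finite values of any $c_i$. Give every player the objective
$c_i+Mp$, up to an additive constant, and let $R'_i$ denote the resulting sets.

Call a partial assignment \emph{good} if it has a feasible extension in $I$. We
claim that, for good $\sigma$ on $V_1\cup\dots\cup V_{i-1}$, an extension $z$ of
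$\sigma$ lies in $R'_i$ if and only if $p(z)=0$ and $z$ restricts to a member of
$R_i$. For $i=\ell$, this follows from the choice of $M$. For $i<\ell$, consider
the members of $R'_{i+1}$ that extend $\sigma$. Those that are not good on
$V_1\cup\dots\cup V_i$ have $p\ge\delta$. By induction, the others are exactly the
assignments with $p=0$ that restrict to a member of $R_{i+1}$, and at least one
exists. Player $i$ prefers all of the latter and compares them by $c_i$. This proves
the claim, and $i=1$ gives the first statement.

For the second statement, add $Mp$ only to $c_\ell$. Every possible choice of the
other players is good. By the case $i=\ell$ of the claim, $R'_\ell$ projects onto
$R_\ell$, so the other players face the same problem as in $I$.
\end{proof}

We reduce from quantified Boolean formulas
$\Phi=\exists X_1\forall X_2\cdots\varphi$ with $m$ alternating blocks. Deciding
$\Phi$ is $\Sigma^p_m$-complete when $\varphi$ is in 3-CNF for odd $m$ and in 3-DNF
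for even $m$. It is PSPACE-complete for unbounded $m$~\cite{Sto,Wra}. Suppose that
player $i$ chooses $X_i$, that odd players pay some function $h$, and that even
players pay $-h$, up to constants. By backward induction, the value of $h$ in an
optimal solution is $\min_{X_1}\max_{X_2}\cdots h$. In particular, for
$h=1-\varphi$ this value is $0$ if $\Phi$ is true and $1$ otherwise.

\section{Conservative languages}\label{sec:conservative}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a conservative language on a finite domain, and let $\ell\ge2$.
\begin{enumerate}[(i)]
\item If $\Gamma$ is not coupling, then $\ML_\ell(\Gamma)$ is solvable in
polynomial time.
\item If $\Gamma$ is coupling and does not express 1-in-3, then the follower's
problem is solvable in polynomial time and $\ML_\ell(\Gamma)$ is
$\Sigma^p_{\ell-1}$-complete.
\item If $\Gamma$ expresses 1-in-3, then the follower's problem is NP-hard and
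$\ML_\ell(\Gamma)$ is $\Sigma^p_\ell$-complete.
\end{enumerate}
In (ii) and (iii), the hardness holds for distinguishing $\OPT=0$ from $\OPT\ge1$,
with polynomially bounded weights and with nonnegative unary costs for the leader.
If $\ell$ is part of the input, the problem remains in P in case (i) and is
PSPACE-complete otherwise.
\end{theorem}

Throughout this section, $\Gamma$ is conservative. We first treat the follower's
problem, then give the algorithm for (i), and finally prove the lower bounds.

\subsection{The follower's problem}

A coupling has a simple normal form. Given $g$ as in~\eqref{eq:coupling}, restrict
its variables to $\{a_0,a_1\}$ and $\{b_0,b_1\}$. Subtract $g(a_0,y)$ as a unary
function of $y$, and add $g(a_0,b_1)-g(a_1,b_1)$ on the value $a_1$ of the first
variable. The result $h\in\cl\Gamma$ satisfies
\begin{equation}\label{eq:normal}
h(a_0,b_0)=h(a_0,b_1)=h(a_1,b_1)=0,\qquad h(a_1,b_0)=\lambda\in(0,\infty].
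\end{equation}
Following~\cite{KZ}, a coupling with $b_0=a_1$ and $b_1=a_0$ is a \emph{soft
self-loop}. A \emph{majority polymorphism} is a map $m\colon D^3\to D$ with
$m(a,a,b)=m(a,b,a)=m(b,a,a)=a$ that, applied coordinatewise, preserves $\dom f$ for
all $f\in\Gamma$.

\begin{theorem}[Kolmogorov and \v{Z}ivn\'y~\cite{KZ}; see also~\cite{TZ}]
\label{thm:kz}
If a conservative language $\Gamma$ has a majority polymorphism and no soft
self-loop, then $\ML_1(\Gamma)$ is solvable in polynomial time.
\end{theorem}

For a relation $R$, we write $R_J$ for its projection to the coordinates $J$. It is
\emph{2-decomposable} if it contains every tuple $t$ that satisfies $t_J\in R_J$
for all $J$ with $|J|\le2$.

\begin{lemma}\label{lem:follower}
Suppose that $\Gamma$ does not express 1-in-3. Then $\Gamma$ has no soft self-loop,
all definable relations are 2-decomposable, and the follower's problem is solvable
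in polynomial time.
\end{lemma}
\begin{proof}
Suppose there is a soft self-loop, and write $0,1$ for $a_0,a_1$.
By~\eqref{eq:normal}, some $h\in\cl\Gamma$ is $\lambda$ at $(1,1)$ and zero on the
rest of $\{0,1\}^2$. For rational $0<\mu<\lambda$, the minimizers of
$h(x,y)+h(y,z)+h(x,z)-\mu(x+y+z)$ are the three unit vectors, a contradiction.

Suppose that a definable relation $R$ is not 2-decomposable, as witnessed by $t$.
Choose $J$ minimal with $t_J\notin R_J$. Then $|J|\ge3$. In $R_J$, fix all but
three coordinates to their values in $t$, and let $(a_0,b_0,e_0)$ be the three
remaining values of $t$. The resulting ternary relation does not contain this
triple. By minimality, it contains triples $(a_1,b_0,e_0)$, $(a_0,b_1,e_0)$, and
$(a_0,b_0,e_1)$. Restrict each variable to its two values and charge $1$ for each of
$a_1,b_1,e_1$. This expresses 1-in-3, a contradiction.

A majority polymorphism now exists by the argument of Baker and Pixley~\cite{BP},
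which we recall. The ternary operations that preserve all domains form a definable
relation with one coordinate for each triple in $D^3$. Project it to the triples
with a repeated entry. On each such triple, at least two of the three projection
operations return the repeated entry. So on any two such triples, some projection
operation acts as a majority. By 2-decomposability, one operation does so on all of
them.

Theorem~\ref{thm:kz} applies, and lists can fix the variables of the other players.
\end{proof}

\subsection{A polynomial-time algorithm without coupling}

In this subsection, $\Gamma$ is not coupling. Then it does not express 1-in-3, so
Lemma~\ref{lem:follower} applies. Let $R\ne\emptyset$ be the feasible set of an
instance. A variable $u$ is \emph{free} if $|R_u|\ge2$. Two variables $u\ne v$ are
\emph{dependent} if $R_{uv}\ne R_u\times R_v$. All sets $R_u$ and $R_{uv}$ can be
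computed by feasibility tests with lists.

\begin{lemma}\label{lem:blocks}
Let $u$ be free, and let $N$ be the set of variables dependent on $u$. In polynomial
time, one can partition $R_u$ into at least two \emph{blocks} such that the value of
any variable in $N\cup\{u\}$ determines the block that contains the value of $u$.
Moreover, any two variables of $N$ are dependent.
\end{lemma}
\begin{proof}
If $N=\emptyset$, take singletons as blocks. For $v\in N$, the relation $R_{uv}$
never contains exactly three corners of a $2\times2$ box. Hence it is a union of
products whose sides are pairwise disjoint. Let $\alpha_v$ relate two values in
$R_u$ if they have a common partner in $R_{uv}$. This is a definable equivalence
relation with at least two classes, and the value of $v$ determines the class.

We claim that the classes of all $\alpha_v$ form a laminar family. Otherwise there
are a class $P$ of $\alpha_v$, a class $P'$ of $\alpha_{v'}$, and values
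$a\in P\setminus P'$, $b\in P\cap P'$, and $e\in P'\setminus P$. The definable
relation
\[
\{(x,y):\ x\mathrel{\alpha_v}z\text{ and }z\mathrel{\alpha_{v'}}y
\text{ for some }z\in\{a,b,e\}\}
\]
contains $(b,a)$, $(b,b)$, and $(e,b)$. It does not contain $(e,a)$, because $x=e$
forces $z=e$. This is a coupling, which proves the claim.

The maximal members of the laminar family partition $R_u$, and each is a proper
subset of $R_u$. We take them as the blocks. Two variables of $N$ both determine
the block, and all blocks occur. Hence these variables are dependent.
\end{proof}

The free variables therefore fall into \emph{groups} such that two variables are
dependent if and only if they lie in the same group. As $R$ is 2-decomposable, it is
the product of its projections to the groups and to the constant variables. The
objectives split in the same way.

\begin{lemma}\label{lem:additive}
If $R=R_U\times R_{V\setminus U}$, then every objective $c_i$ satisfies
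\[
c_i(x,y)+c_i(x',y')=c_i(x,y')+c_i(x',y)
\qquad\text{for all }x,x'\in R_U\text{ and }y,y'\in R_{V\setminus U}.
\]
\end{lemma}
\begin{proof}
Use lists to restrict every variable to the at most two values that it takes in
$x,x',y,y'$. In the restricted feasible set, the projection to two free variables is
either a full product or a bijection. By 2-decomposability, this set is a cube with
one binary coordinate per group. Each of these groups lies in $U$ or in
$V\setminus U$.

Consider a two-dimensional face of the cube. Fix the other groups by lists, keep one
variable from each of the two groups of the face, and minimize $c_i$ over all
remaining variables. The result is a binary function in $\cl\Gamma$ whose four
values are the values of $c_i$ on the face. As $\Gamma$ is not coupling, the two
diagonals have equal sums. Thus all mixed second differences of $c_i$ vanish, and
$c_i$ is affine on the cube. The identity follows.
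\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We test feasibility and then compute an optimal solution recursively. If no variable
is free, there is only one feasible assignment.

If there are several groups, fix a feasible assignment $z^0$. For each group, solve
the instance in which lists fix all other variables to their values in $z^0$. By
Lemmas~\ref{lem:additive} and~\ref{lem:decompose}(a), the answers combine to an
optimal solution.

If there is one group, choose a variable $u$ in it. For each block from
Lemma~\ref{lem:blocks}, solve the instance in which $u$ is restricted to that block.
Let $p$ be the first player who owns a free variable. The value of that variable
determines the block, so Lemma~\ref{lem:decompose}(b) selects an optimal solution
among the answers.

A step of the first kind partitions the free variables and is followed by steps of
the second kind. A step of the second kind makes at most $|D|$ calls, and in each of
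them every free variable has lost a value. So the recursion has depth $O(|D|)$ and
$O(|D|^{|D|}|V|)$ leaves. The running time is polynomial, also in $\ell$.
\end{proof}

\subsection{Hardness}

A single coupling allows the follower to evaluate monotone circuits for the other
players.

\begin{lemma}\label{lem:hard2}
If $\Gamma$ is coupling and $\ell\ge2$, then distinguishing $\OPT=0$ from
$\OPT\ge1$ is $\Sigma^p_{\ell-1}$-hard for $\ML_\ell(\Gamma)$.
\end{lemma}
\begin{proof}
Let $h$ be as in~\eqref{eq:normal}. A variable \emph{of type $A$} has the list
$\{a_0,a_1\}$, and a variable \emph{of type $B$} has the list $\{b_0,b_1\}$. We read
their indices as truth values. Then $\argmin h$ is the constraint $x\le y$ for $x$
of type $A$ and $y$ of type $B$.

Let $\Phi$ have $\ell-1$ blocks. For every $x\in X_i$, player $i$ owns two variables
$x^+$ and $x^-$ of type $A$, which stand for the two literals of $x$. Consider the
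monotone functions
\[
\mathrm{both}_i=\bigvee_{x\in X_i}(x^+\wedge x^-),\qquad
\mathrm{some}_i=\bigwedge_{x\in X_i}(x^+\vee x^-),
\]
and the function $o$ obtained from $\varphi$ by substituting these variables for the
literals. They are computed by a circuit of constant depth $q$ with $N$ gates. We
arrange it so that odd layers consist of OR gates, even layers consist of AND gates,
and every gate reads only the preceding layer. Layer $0$ contains the inputs.

The follower owns one variable per gate. An OR gate has type $B$, is constrained to
be at least each of its inputs, and has \emph{preferred value} $0$. An AND gate has
type $A$, is constrained to be at most each of its inputs, and has preferred value
$1$. The follower pays $(N+1)^{q-j}$ for every gate in layer $j$ that does not take
its preferred value.

For any values of the inputs, the correct evaluation is feasible. It is also the
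follower's unique optimum. Indeed, let $j$ be the first layer in which another
feasible assignment differs from it. The constraints leave a gate in this layer a
choice only if its correct value is its preferred value. So the deviation costs at
least $(N+1)^{q-j}$, while all later layers together save at most
$N(N+1)^{q-j-1}$.

Player $i<\ell$ pays $2\,\mathrm{both}_i+2(1-\mathrm{some}_i)$, plus $1-o$ if $i$ is
odd and $o$ if $i$ is even. These are nonnegative unary costs on gate variables.
Player $i$ pays at most $1$ if $x^+\ne x^-$ for all $x\in X_i$, and at least $2$
otherwise. Hence, in every member of $R_i$, player $i$ chooses a truth assignment.
The players therefore play the game of $\Phi$, and $\OPT$ is $0$ if $\Phi$ is true
and $1$ otherwise. The second part of Lemma~\ref{lem:penalty} removes the
constraints $x\le y$.
\end{proof}

With 1-in-3, the follower can in addition play a quantifier.

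\begin{lemma}\label{lem:hard3}
If $\Gamma$ expresses 1-in-3, then distinguishing $\OPT=0$ from $\OPT\ge1$ is
$\Sigma^p_\ell$-hard for $\ML_\ell(\Gamma)$, and the follower's problem is NP-hard.
\end{lemma}
\begin{proof}
The set of minimizers is a 1-in-3 constraint on variables of three types $A,B,E$.
Fixing one variable to its value with index $0$ gives a negation between the other
two types. Two negations copy a truth value from type $A$ to type $B$ via type $E$,
and likewise from $A$ to $E$ via $B$. This gives the 1-in-3 constraint on three
variables of type $A$. With auxiliary variables, that constraint defines every
Boolean relation~\cite{Sch}, in particular the graph of every Boolean gate.

Let $\Phi$ have $\ell$ blocks. Player $i$ owns $X_i$. The follower also owns the
gate variables and auxiliary variables of a circuit for $\varphi$ with output $o$.
Every truth assignment has a feasible extension, and in every such extension
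$o=\varphi$. Odd players pay $1-o$ and even players pay $o$. So $\OPT$ is $0$ if
$\Phi$ is true and $1$ otherwise, and the second part of Lemma~\ref{lem:penalty}
completes the reduction.

With a single block, the same construction and the first part of
Lemma~\ref{lem:penalty} show that $\ML_1(\Gamma)$ is NP-hard. This is a special case
of the follower's problem.
\end{proof}

Both reductions use polynomially bounded weights, and both also work when the number
of blocks is part of the input. Together with Lemmas~\ref{lem:upper}
and~\ref{lem:follower}, they complete the proof of Theorem~\ref{thm:main}.

\section{All Boolean languages}\label{sec:boolean}

Now let $D=\{0,1\}$, and let $\Gamma$ be arbitrary. This covers, for instance, the
convention of~\cite{HW} that only selected items have a cost and that this cost is
nonnegative. Let $\Gamma^c$ be the smallest conservative language containing
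$\Gamma$. Call $\Gamma$ \emph{unanimous} if one of the following conditions holds for
all $f\in\Gamma$ with nonempty domain:
\begin{enumerate}[(U1)]
\item the all-zero tuple minimizes $f$;
\item the all-one tuple minimizes $f$;
\item $\dom f$ is closed under coordinatewise $\wedge$, and $f$ is nondecreasing on
$\dom f$;
\item $\dom f$ is closed under coordinatewise $\vee$, and $f$ is nonincreasing on
$\dom f$.
\end{enumerate}

\begin{theorem}\label{thm:boolean}
Let $\Gamma$ be a Boolean language, and let $\ell\ge2$.
\begin{enumerate}[(i)]
\item If $\Gamma$ is unanimous, then $\ML_\ell(\Gamma)$ is solvable in polynomial
time.
\item If every $f\in\Gamma$ is constant on its domain, then $\ML_\ell(\Gamma)$ is
equivalent to its feasibility problem. It is in P or NP-complete according to
Schaefer's theorem.
\item In all other cases, $\ML_\ell(\Gamma)$ is in P, $\Sigma^p_{\ell-1}$-complete,
or $\Sigma^p_\ell$-complete, according to the case of Theorem~\ref{thm:main} that
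applies to $\Gamma^c$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (i), every feasible instance has a solution that minimizes all objectives at
once, and such a solution lies in every $R_i$. It is the all-zero assignment, the
all-one assignment, the least feasible assignment, or the greatest one. The last two
are found by propagating forced values. In case (ii), all objectives are constant on
the feasible set.

In case (iii), the upper bounds follow from $\Gamma\subseteq\Gamma^c$. The hard
instances over $\Gamma^c$ are feasible. So it suffices to simulate, in feasible
instances, the constraints $x=0$ and $x=1$ and unary costs of both signs.

\emph{Constants.} For $f\in\Gamma$ and a tuple $t$, obtain $f_t(x,y)$ by substituting
$x$ at the zeros of $t$ and $y$ at its ones. Choose $f$ violating (U1) and $f'$
violating (U2), with minimizers $t$ and $t'$. Then $g=f_t+f'_{t'}$ is minimized at
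$(0,1)$, but not at $(0,0)$ or $(1,1)$. If $(0,1)$ is the only minimizer,
Lemma~\ref{lem:penalty} provides both constants. Otherwise $\argmin g$ is the
relation $\ne$.

In the latter case, suppose that $h(s)<h(\bar s)$ for some $h\in\Gamma$ and some
tuple $s$ with complement $\bar s$. Then $Mg+h_s$ has the unique minimizer $(0,1)$
for large $M$, and we are done. If there are no such $h$ and $s$, all functions are
invariant under complementation. Give the leader two new variables $z_0\ne z_1$.
Replace each constraint $x=0$ by $x\ne z_1$, and each constraint $x=1$ by
$x\ne z_0$. The two choices for $(z_0,z_1)$ yield the original instance and its
complemented copy, so the optimal value is unchanged. Lemma~\ref{lem:penalty}
removes the constraints $\ne$. We may therefore add both constants to $\Gamma$.

\emph{Unary costs.} For $u,v\in\dom f$, obtain $f_{u,v}(x,y)$ as follows. Substitute
constants where $u$ and $v$ agree, $x$ where $u<v$, and $y$ where $u>v$. The values
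at $(0,1)$, $(1,0)$, $(0,0)$, and $(1,1)$ are $f(u)$, $f(v)$, $f(u\wedge v)$, and
$f(u\vee v)$.

Suppose first that $\ne$ is the set of minimizers of a function in $\cl\Gamma$. As
(ii) fails, we can choose $f,u,v$ with $f(u)\ne f(v)$. For a variable $x$, give the
follower a new variable $x'$ with $x'\ne x$. Then the terms $f_{u,v}(x,x')$ and
$f_{u,v}(x',x)$ are unary costs on $x$ of opposite signs.

Now suppose that $\ne$ is not such a set. If one domain were not closed under
$\wedge$ and one were not closed under $\vee$, then the domains of two functions
$f_{u,v}$ would intersect in $\ne$. By symmetry, we may assume that all domains are
closed under $\wedge$. As (U3) fails, there are $f$ and $u\le v$ in $\dom f$ with
$f(u)>f(v)$. So $f_{u,v}$ is a decreasing unary cost. If some domain were not closed
under $\vee$, we could define $\{(0,0),(0,1),(1,0)\}$. Adding the decreasing cost on
both variables would then leave $\ne$ as the set of minimizers. So all domains are
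closed under $\vee$, and the failure of (U4) gives an increasing unary cost as well.
\end{proof}

\begin{example}
The vertex cover problem has the language consisting of the clause $x\vee y$ and the
cost $x$. The maximum cut problem has the cost function that is $1$ if $x=y$ and $0$
otherwise. Both fall under (iii) and have a soft self-loop, so their $\ell$-level
versions are $\Sigma^p_\ell$-complete.

The minimum $s$-$t$-cut problem has the cost function $|x-y|$ and both constants. It
falls under (iii) and is coupling. All functions in $\cl{\Gamma^c}$ are submodular,
so their minimizers form lattices. A lattice with three elements is a chain, which
rules out 1-in-3. Hence the $\ell$-level version is $\Sigma^p_{\ell-1}$-complete.
\end{example}

\section{Degree constraints}\label{sec:factor}

A \emph{label} is a pair $(r,B)$ with $\emptyset\ne B\subseteq\{0,\dots,r\}$. Let
$\mathcal B$ be a finite set of labels that contains $(1,\{0\})$, $(1,\{1\})$, and
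$(1,\{0,1\})$. These three labels allow pendant edges that are forbidden, forced, or
unconstrained.

An instance of the multilevel general factor problem $\GF_\ell(\mathcal B)$ is a
loopless multigraph in which every vertex of degree $r$ has a label
$(r,B)\in\mathcal B$. The edges are partitioned among the players, and every player
has rational costs on all edges. An edge set is feasible if its degree at every
vertex lies in the set $B$ of that vertex. Optimality is defined as in
Section~\ref{sec:def}, with the edges as Boolean variables.

A label is \emph{trivial} if $B$ is $\{0\}$, $\{r\}$, or $\{0,\dots,r\}$. It has a
\emph{long gap} if two successive elements of $B$ differ by at least $3$. We call
$\mathcal B$ \emph{path-like} if every nontrivial label has $r\le2$. We call it
\emph{rigid} if every nontrivial label is $(2,\{1\})$ or of the form $(r,\{0,r\})$.

\begin{theorem}\label{thm:factor}
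Let $\ell\ge2$. If $\mathcal B$ is path-like or rigid, then $\GF_\ell(\mathcal B)$ is
solvable in polynomial time. Otherwise it is $\Sigma^p_{\ell-1}$-complete if no label
has a long gap, and $\Sigma^p_\ell$-complete if some label has one.
\end{theorem}

For example, the label $(3,\{0,2\})$ describes an $s$-$t$-path together with disjoint
cycles in a subcubic graph. Its bilevel problem is NP-complete, one level below the
strong path completion problem of~\cite{HW}.

For an edge $e$, we also write $e$ for its Boolean value. By attaching forced and
forbidden pendant edges, we can restrict a label $(r,B)$ to a \emph{window}
$\{j,\dots,j+g\}\subseteq\{0,\dots,r\}$. This leaves $g$ edges, of which $i$ may be
chosen if and only if $j+i\in B$.

\begin{proof}[Proof of the polynomial cases]
Split every vertex with a trivial label into vertices of degree one. By
Lemma~\ref{lem:decompose}(a), we can then treat each connected component separately.
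If $\mathcal B$ is rigid, the value of any edge determines its whole component, and
Lemma~\ref{lem:decompose}(b) applies.

If $\mathcal B$ is path-like, the component is a path or a cycle. Let $p$ be the
first player who owns one of its edges. By Lemma~\ref{lem:decompose}(b), we need the
choice of player $p$ whose outcome minimizes $(c_p,\dots,c_1)$ lexicographically. The
edges of player $p$ cut the component into segments that belong to later players.
Once player $p$ has chosen, the segments are independent, and each depends only on
its at most two bounding edges.

Solve each segment recursively for the at most four values of its bounding edges. By
Lemma~\ref{lem:decompose}(a), the resulting cost vectors add up. Dynamic programming
along the path therefore finds the best choice of player $p$. On a cycle, we first
try both values of one edge of player $p$. The recursion has depth at most $\ell$, so
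the running time is polynomial.
\end{proof}

\begin{proof}[Proof of the case with a long gap]
Membership follows from Lemma~\ref{lem:upper}. The window spanned by a long gap
forces at least three edges to be equal. With unconstrained pendant edges, it gives a
vertex that forces exactly three edges to be equal.

A tree of such vertices simulates a variable with any number of occurrences. One
pendant edge of the tree belongs to the owner of the variable and carries its costs
and its list. All other edges of the tree belong to the follower. Hence
$\ML_\ell(\Gamma)$ reduces to $\GF_\ell(\mathcal B)$, where $\Gamma$ is the smallest
conservative language that contains the relations of the labels. By
Lemma~\ref{lem:hard3}, it remains to express 1-in-3.

As $\mathcal B$ is not rigid, some nontrivial label $(r,B)$ is neither $(2,\{1\})$
nor $(r,\{0,r\})$. Suppose that $B$ contains two consecutive integers. Then some
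window on two edges allows exactly the degrees $\{0,1\}$ or exactly $\{1,2\}$. This
is a soft self-loop, so $\Gamma$ expresses 1-in-3 by Lemma~\ref{lem:follower}.

Otherwise $r\ge3$, and $B$ has an element $j$ with $0<j<r$ and $j\pm1\notin B$.
Choose a window on three edges in which $j$ corresponds to degree $1$ or $2$.
Minimizing the degree in the first case, or maximizing it in the second, leaves
exactly three minimizers and expresses 1-in-3.
\end{proof}

\begin{proof}[Proof of the case without long gaps]
If no label has a long gap, a feasible edge set of minimum weight can be found in
polynomial time~\cite{DP}. Fixing edges creates no long gaps, so this also solves the
follower's problem. Lemma~\ref{lem:upper} gives membership in $\Sigma^p_{\ell-1}$.

For the hardness, take a nontrivial label $(r,B)$ with $r\ge3$. We first find a
window on three edges and costs on these edges whose minimizers are the three
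neighbors of some point $t\in\{0,1\}^3$.
\begin{itemize}
\item If $j\notin B$ and $j\pm1\in B$ for some $j$, take a window that contains
$j-1,j,j+1$. Let $t$ correspond to degree $j$, and minimize the Hamming distance to
$t$.
\item Otherwise $B$ is an interval. By the symmetry between chosen and unchosen
edges, we may assume that $q=\max B$ satisfies $1\le q<r$. Take the window
$\{q-2,\dots,q+1\}$ if $q\ge2$, and $\{0,\dots,3\}$ if $q=1$. Maximize the degree.
\end{itemize}
Lemma~\ref{lem:penalty} lets us use these three points as a hard constraint. Its
construction only adds pendant edges and edge costs, so it stays within
$\GF_\ell(\mathcal B)$.

Two coordinates of $t$ are equal. Fixing the third to its value in $t$ gives a vertex
with the constraint $e+e'=1$, that is, a negation. Negating the coordinates where $t$
is $1$ gives the constraint $e+e'+e''=1$. Two such vertices joined through a negation
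give the same constraint on four edges. All edges added in these constructions belong
to the follower.

A \emph{reader} is attached to one end of each of three edges of the other players.
It has a prescribed literal $\lambda_j$ of the $j$-th edge and the constraints
\[
\lambda_j+u_j+s_j=1\quad(j=1,2,3),\qquad u_1+u_2+u_3+y=1.
\]
The edges $u_j,s_j,y$ belong to the follower, and $s_j$ and $y$ are unconstrained at
their other ends. The follower pays $1$ for $y$. The value $y=1$ is always feasible,
and $y=0$ is feasible if and only if some $\lambda_j$ is $0$. Different readers share
no edge of the follower. So in every optimal response,
$y=\lambda_1\lambda_2\lambda_3$.

Let $\Phi$ have $m=\ell-1$ blocks and exactly three literal occurrences in each
clause or conjunction. For $x\in X_i$ with $q$ occurrences, take a tree with $q+1$
leaves whose inner nodes have degree $3$. Its edges belong to player $i$. Replace each
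inner node, with edges $e_1,e_2,e_3$, by a reader for $y=e_1e_2e_3$. Charge player
$i$
\[
M(e_1+e_2+e_3-3y),
\]
where $M$ exceeds the number of clauses or conjunctions. This charge is zero if the
three edges are equal and at least $M$ otherwise. One leaf of the tree is
unconstrained, and the other $q$ leaves supply the occurrences of $x$.

If $m$ is odd, add a reader for the negation of each clause, and let $h$ be the sum
of their outputs. If $m$ is even, add a reader for each conjunction, and let $h$ be
the negative of the sum of their outputs. In addition to their charges, odd players
$i\le m$ pay $h$ and even players $i\le m$ pay $-h$.

By the choice of $M$, player $i$ makes each of their trees constant in every member
of $R_i$. Hence $\OPT=\min_{X_1}\max_{X_2}\cdots h$. For odd $m$, this is $0$ if and
only if $\Phi$ is true. For even $m$, it is at most $-1$ if and only if $\Phi$ is
true.
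\end{proof}

\section{Inapproximability of weak path completion}\label{sec:weak}

We return to the bilevel shortest path problem of~\cite{HW}. The edges of a graph are
partitioned into leader's edges $E^\ell$ and follower's edges $E^f$, and there are
cost functions $c,d\ge0$. The leader selects $X\subseteq E^\ell$. With \emph{weak
path completion}, the follower selects $Y\subseteq E^f$ of minimum cost $d(Y)$ such
that $X\cup Y$ contains an $s$-$t$-path. The leader pays $c(X\cup Y)$. Call an
instance \emph{$\rho$-aligned} if $d(e)\le c(e)\le\rho\,d(e)$ for all $e\in E^f$.

\begin{theorem}\label{thm:weak}
The following statements hold for undirected graphs, for directed graphs, and for
directed acyclic graphs.
\begin{enumerate}[(i)]
\item Deciding whether $\OPT=0$ is NP-hard. Hence no polynomial-time algorithm
achieves any approximation ratio, unless $\mathrm P=\mathrm{NP}$.
\item For rational $\rho>1$, there is a polynomial-time $\rho$-approximation on
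$\rho$-aligned instances. Achieving any smaller constant ratio is NP-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
For the algorithm, let $P$ be a shortest $s$-$t$-path with respect to $c$, and select
$X=P\cap E^\ell$. The follower's response $Y$ satisfies
\[
c(Y)\le\rho\,d(Y)\le\rho\,d(P\cap E^f)\le\rho\,c(P\cap E^f).
\]
So the leader pays at most $\rho\,c(P)\le\rho\,\OPT$.

For the hardness, we adapt the classical encoding of satisfiability by paths with
forbidden pairs~\cite{GMO}. Let a 3-CNF formula have variables $x_1,\dots,x_n$ and
clauses $C_1,\dots,C_m$. The leader's edges have cost zero and form two chains.
\begin{itemize}
\item The first chain has vertices $s=p_0,p_1,\dots,p_n$. For each literal $\lambda$
of $x_i$, it has a path $p_{i-1},u_\lambda,p_i$.
\item The second chain has vertices $q_0,\dots,q_m=t$. For each literal $\lambda$ of
$C_j$, it has a path $q_{j-1},v_{j,\lambda},q_j$.
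\end{itemize}
Fix a rational $0<\delta<1/2$. The follower owns a \emph{good} edge $p_nq_0$ with
$c=d=1$. For every vertex $v_{j,\lambda}$, the follower also owns a \emph{bad} edge
$u_{\bar\lambda}v_{j,\lambda}$ with $d=1-\delta$ and $c=\rho(1-\delta)$. The instance
is $\rho$-aligned. Orienting all edges as written makes it acyclic.

Suppose that the formula is satisfiable. The leader selects a path through each chain
that visits only true literals. No single bad edge joins these two paths, and any two
follower's edges cost more than $1$. So the follower takes only the good edge, and
$\OPT\le1$.

Suppose that the formula is unsatisfiable, and that the response to some $X$ contains
no bad edge. Then the response is the good edge, and $X$ contains a path through each
chain. The first path defines a truth assignment, and the second visits some
$v_{j,\lambda}$ with $\lambda$ false. The edge $u_{\bar\lambda}v_{j,\lambda}$ alone is
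then a cheaper response, a contradiction. So $\OPT\ge\rho(1-\delta)$, and small
$\delta$ proves (ii). Setting the leader's cost of the good edge to $0$ proves (i).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For conservative languages and for degree constraints, the pattern observed by Henke
and Wulf holds in general. Either the instances decompose and all levels are easy, or
every additional player raises the complexity by exactly one level. On the Boolean
domain, the only further cases are those in which the players cannot disagree.

Several questions remain open. The first is the classification of non-conservative
languages on larger domains. The second is an extension of Theorem~\ref{thm:factor}
to constraints that are not symmetric in the edges at a vertex. Third, a framework
that includes connectivity would have to explain both the $\Sigma^p_2$-completeness
of strong path completion and its tractability on acyclic graphs. Finally, it would
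be interesting to know the approximation threshold on $\rho$-aligned instances for
each language in case (ii) of Theorem~\ref{thm:main}.

\end{document}
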